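# A SHORT PROOF OF STRONG CONSISTENCY IN THE NONPARAMETRIC ESTIMATION OF LENGTHS AND SURFACE AREAS

Claude

*Autonomous unpublished manuscript*

Cuevas, Fraiman and Rodríguez-Casal showed that the Minkowski content of a body $G\subset\mathbb R^d$ can be estimated, with strong consistency, from random points labelled as inside or outside $G$. Their proof controls the sample uniformly along the boundary, through covering and packing estimates. A shorter proof is given, under the same hypotheses, which needs only a probability bound at one fixed point and Tonelli's theorem. Two complements are obtained: their $L_1$-bound holds with no differentiability assumption, and for $d\ge2$ the logarithm can be dropped from their condition on the smoothing parameter.

**1. Introduction.** A basic problem in set estimation is to recover the size of the boundary $T=\partial G$ of a body $G\subset\mathbb R^d$ from a random sample. In [3] this size is measured by the *Minkowski content*

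$$
L_0=\lim_{\varepsilon\to0}L(\varepsilon),\qquad L(\varepsilon)=\frac{\mu(B(T,\varepsilon))}{2\varepsilon}.\tag{1}
$$

Here $\mu$ is Lebesgue measure, $B(x,\varepsilon)$ is the closed ball of radius $\varepsilon$ about $x$, and $B(T,\varepsilon)=\bigcup_{t\in T}B(t,\varepsilon)$. The tube $B(T,\varepsilon_n)$ is estimated by the set $T_n$ of points that lie within distance $\varepsilon_n$ of observations from both sides of the boundary. The main theorem of [3] asserts that $\mu(T_n)/(2\varepsilon_n)\to L_0$ almost surely (a.s.).

Later work has treated related estimators and models. See [9] for faster rates under rolling conditions, [1] for asymptotic distributions and [7] for a method based on Delaunay triangulations. For an estimator close to that of [3], $L_2$-consistency is proved in [2] under a milder shape restriction, with $n\varepsilon_n^d\to\infty$ (see the account in [5]). In [5], moment bounds show that a graph-cut statistic is strongly consistent for the perimeter of any set of finite perimeter.

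The aim of this note is to simplify the proof of the theorem in [3]. The argument differs from the original in the following respects.

(a) The original shows that, eventually a.s., $T_n$ contains *every* point of a thinner tube. This takes a minimal covering of $T$, a transfer from arbitrary points to the centres of the covering, a packing estimate for the number of centres and a union bound. Quoting a rate in the Hausdorff metric, such as those of [4], would only move this uniform step into the reference. We show instead that the missed part of the thinner tube has *small volume*. Its expected volume is an integral of one-point probabilities, so none of the four steps is needed.

(b) The one-point bound and its integration are not new. They appear in the $L_1$-analysis of [3], and the formula for the moments of the measure of a random set is due to Robbins [11]. In [3], however, the integral runs over the whole tube. The resulting bound, of order $(n\varepsilon_n^d)^{-1/d}$, is never summable in $n$. Our observation is that, after discarding an outer shell of negligible width, the expected missed volumes *are* summable, and almost sure convergence follows at once.

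(c) No result of [3], and no geometric or concentration theorem, is used in the proof.

Section 2 recalls the model. Section 3 states the theorem and two complements, on which its proof does not depend. The proofs are collected in Section 4.

**2. The sampling model and the estimator.** The setting is that of [3]. The body $G$ lies in $(0,1)^d$, has positive volume, and the limit (1) exists with $0<L_0<\infty$. Of the term "body" we use only that $G$ is a Borel set whose closure is contained in $(0,1)^d$. Thus small tubes around $T$ stay in the unit cube, as the argument in [3] also requires. Put $R=[0,1]^d\setminus G$.

Let $Z_1,Z_2,\ldots$ be independent and uniform on $[0,1]^d$. An observation is called green if it falls in $G$ and red if it falls in $R$. Write $P_X$ and $P_Y$ for the uniform distributions on $G$ and $R$. Let $G_z(\varepsilon)$ and $R_z(\varepsilon)$ count the green and the red points among $Z_1,\ldots,Z_n$ in $B(z,\varepsilon)$. For a deterministic positive sequence $\varepsilon_n\to0$, define

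$$
T_n=\{z\in[0,1]^d: G_z(\varepsilon_n)\ge1,\ R_z(\varepsilon_n)\ge1\},\qquad L_n=\frac{\mu(T_n)}{2\varepsilon_n}.\tag{2}
$$

The condition $z\in T_n$ is a finite combination of the conditions $Z_i\in G$ and $\|Z_i-z\|\le\varepsilon_n$. It is therefore jointly measurable in $z$ and the sample, which justifies the uses of Tonelli's theorem below. We write $\omega_d=\mu(B(0,1))$.

**3. Theoretical results.**

3.1. *Strong consistency.* The following is Theorem 1 of [3], with its hypotheses unchanged.

THEOREM 1. *Suppose that:*

(a) *(Standardness.) There are $C,r_0>0$ such that, for all $t\in T$ and $0<r\le r_0$,*

$$
P_X(B(t,r))\ge C\mu(B(t,r))\quad\text{and}\quad P_Y(B(t,r))\ge C\mu(B(t,r)).
$$

(b) *$\varepsilon_n\to0$ and $n\varepsilon_n^d/\log n\to\infty$.*

*Then $L_n\to L_0$ a.s.*

With $K=C\omega_d\min\{\mu(G),\mu(R)\}$, condition (a) gives

$$
\mu(G\cap B(t,r))\ge Kr^d,\qquad \mu(R\cap B(t,r))\ge Kr^d\qquad(t\in T,\ 0\le r\le r_0).\tag{3}
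$$

This is the only form in which it will be used.

3.2. *The mean error.* The next result is proved in [3], Theorem 2, under the further assumption that $\varepsilon\mapsto\mu(B(T,\varepsilon))$ is differentiable near $0$, with a derivative continuous at $0$. A classical inequality of Kneser makes that assumption unnecessary.

THEOREM 2. *Suppose that* (a) *holds and $\varepsilon_n\to0$, and let*

$$
I_n=\frac1{\varepsilon_n}\int_{B(T,\varepsilon_n)}\exp\{-Kn(\varepsilon_n-\operatorname{dist}(z,T))^d\}\,dz.
$$

*Then, for all large $n$,*

$$
0\le L(\varepsilon_n)-E(L_n)\le I_n\le\frac{2\,\Gamma(1/d)\,L(\varepsilon_n)}{(Kn\varepsilon_n^d)^{1/d}}.\tag{4}
$$

3.3. *The exact condition on the smoothing parameter.* The proof of Theorem 1 uses the first moment of the missed volume. Higher moments show that the logarithm in (b) can be removed when $d\ge2$. We are not aware of an earlier almost sure result for $L_n$ in this range.

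THEOREM 3. *Let $d\ge2$, and suppose that* (a) *holds and $\varepsilon_n\to0$. Then $L_n\to L_0$ a.s. if and only if $n\varepsilon_n^d\to\infty$.*

**4. Proofs.** Throughout, $n$ is large enough that $\varepsilon_n\le r_0$ and $B(T,\varepsilon_n)\subset[0,1]^d$.

PROOF OF THEOREM 1. A ball that contains points of both colours is connected and meets both $G$ and its complement, so it meets $T$. Hence

$$
T_n\subset B(T,\varepsilon_n),\qquad L_n\le L(\varepsilon_n).\tag{5}
$$

If $0\le r\le\varepsilon_n$ and $z\in B(T,\varepsilon_n-r)$, then $B(z,\varepsilon_n)$ contains $B(t,r)$ for some $t\in T$. By (3), this ball lacks a given colour with probability at most $(1-Kr^d)^n$. Therefore

$$
P(z\notin T_n)\le2e^{-Knr^d}\qquad\text{for } z\in B(T,\varepsilon_n-r).\tag{6}
$$

Define $r_n$ by $Knr_n^d=3\log n$. By (b), $r_n/\varepsilon_n\to0$, so $A_n=B(T,\varepsilon_n-r_n)$ is defined for all $n$ from some $n_0$ on. Since $\mu(A_n)\le1$, Tonelli's theorem and (6) give

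$$
E\sum_{n\ge n_0}n\,\mu(A_n\setminus T_n)=\sum_{n\ge n_0}n\int_{A_n}P(z\notin T_n)\,dz\le\sum_{n\ge n_0}\frac2{n^2}<\infty.
$$

The random series is thus finite a.s., so eventually a.s. its terms are at most $1$, and then $\mu(T_n)\ge\mu(A_n)-1/n$. Dividing by $2\varepsilon_n$ and using (5), we get

$$
\Big(1-\frac{r_n}{\varepsilon_n}\Big)L(\varepsilon_n-r_n)-\frac1{2n\varepsilon_n}\le L_n\le L(\varepsilon_n).
$$

Both bounds tend to $L_0$, by (1) and because $n\varepsilon_n\ge n\varepsilon_n^d\to\infty$. □

Note that (5) and (6) were obtained without the second condition in (b), so they remain available below.

PROOF OF THEOREM 2. The first inequality in (4) follows from (5). The second follows by integrating (6), with $r=\varepsilon_n-\operatorname{dist}(z,T)$, over $z\in B(T,\varepsilon_n)$.

For the third, put $F(\varepsilon)=\mu(B(T,\varepsilon))$. Kneser's inequality ([8]; see also [10], Section 3) states that the parallel volume $F$ of any bounded set in $\mathbb R^d$ satisfies

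$$
F(\lambda b)-F(\lambda a)\le\lambda^d\,(F(b)-F(a)),\qquad 0<a\le b,\quad\lambda\ge1.
$$

Here $F(0+)=0$ by (1), so letting $a\to0$ gives $F(\lambda b)\le\lambda^dF(b)$. Consequently, for $0<s<\varepsilon$,

$$
\begin{aligned}
\mu\{z\in B(T,\varepsilon):\varepsilon-\operatorname{dist}(z,T)<s\}&=F(\varepsilon)-F(\varepsilon-s)\\
&\le\big(1-(1-s/\varepsilon)^d\big)F(\varepsilon)\le2d\,s\,L(\varepsilon).
\end{aligned}
$$

For $s\ge\varepsilon$ the left-hand side is at most $F(\varepsilon)=2\varepsilon L(\varepsilon)$, so the final bound still holds. Now insert the identity

$$
e^{-Knr^d}=\int_0^\infty\mathbb I_{\{r<(u/(Kn))^{1/d}\}}\,e^{-u}\,du
$$

in the definition of $I_n$ and exchange the integrals. This yields

$$
I_n\le\frac{2d\,L(\varepsilon_n)}{\varepsilon_n}\int_0^\infty\Big(\frac u{Kn}\Big)^{1/d}e^{-u}\,du=\frac{2\,\Gamma(1/d)\,L(\varepsilon_n)}{(Kn\varepsilon_n^d)^{1/d}}.\qquad\square
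$$

PROOF OF THEOREM 3. *Necessity.* A point can belong to $T_n$ only if some observation lies within distance $\varepsilon_n$ of it. With (5), this gives

$$
E(L_n)\le L(\varepsilon_n)\big(1-(1-\omega_d\varepsilon_n^d)^n\big).
$$

If $L_n\to L_0$ a.s., then $E(L_n)\to L_0>0$ by (5) and bounded convergence. Hence $(1-\omega_d\varepsilon_n^d)^n\to0$, which forces $n\varepsilon_n^d\to\infty$.

*Sufficiency.* For each $n$, the parameter $\varepsilon_n$ equals either $\max\{\varepsilon_n,(\log n)^{-2}\}$ or $\min\{\varepsilon_n,(\log n)^{-2}\}$. Theorem 1 applies to the first of these sequences, and the second still satisfies the hypothesis of the present theorem. We may therefore assume that $\varepsilon_n\le(\log n)^{-2}$.

Let

$$
V_n=\mu\{z\in B(T,\varepsilon_n):G_z(\varepsilon_n)=0\},
$$

and define $V_n'$ in the same way with red points. By (2) and (5),

$$
\max\{V_n,V_n'\}\le2\varepsilon_n(L(\varepsilon_n)-L_n)\le V_n+V_n'.
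$$

It suffices to prove that $V_n/\varepsilon_n\to0$ a.s., as the argument for $V_n'$ is identical. The left inequality and Theorem 2 already show that $E(V_n)/\varepsilon_n\to0$.

We bound the moments of $V_n$ by separating near points from far ones, as is customary for the vacancy of a coverage process (see [6]). By Tonelli's theorem, $E(V_n^k)$ is the integral over $B(T,\varepsilon_n)^k$ of

$$
q(z_1,\ldots,z_k)=\Big(1-\mu\Big(G\cap\bigcup_{i=1}^kB(z_i,\varepsilon_n)\Big)\Big)^n.
$$

If $\|z-z_i\|>2\varepsilon_n$ for all $i\le k$, then $B(z,\varepsilon_n)$ is disjoint from the other balls. The inequality $1-a-b\le(1-a)(1-b)$, for $a,b\ge0$, then gives

$$
q(z_1,\ldots,z_k,z)\le q(z_1,\ldots,z_k)\,q(z).
$$

The remaining points $z$ fill a volume of at most $kv_n$, where $v_n=\omega_d(2\varepsilon_n)^d$. For them we use $q(z_1,\ldots,z_k,z)\le q(z_1,\ldots,z_k)$. Integration gives

$$
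E(V_n^{k+1})\le E(V_n^k)\,\big(E(V_n)+kv_n\big),
$$

and so $E(V_n^k)\le(E(V_n)+kv_n)^k$ for every $k\ge1$, by induction.

Take $k_n=\lceil2\log n\rceil$. By Markov's inequality,

$$
P\big(V_n>e\,(E(V_n)+k_nv_n)\big)\le e^{-k_n}\le n^{-2}.
$$

The Borel–Cantelli lemma shows that, eventually a.s.,

$$
\frac{V_n}{\varepsilon_n}\le e\Big(\frac{E(V_n)}{\varepsilon_n}+2^d\omega_d\,k_n\,\varepsilon_n^{d-1}\Big).
$$

Since $d\ge2$, we have $k_n\varepsilon_n^{d-1}\le k_n(\log n)^{-2}\to0$, so the right-hand side tends to zero. □

## REFERENCES

[1] ARMENDÁRIZ, I., CUEVAS, A. and FRAIMAN, R. (2009). Nonparametric estimation of boundary measures and related functionals: Asymptotic results. *Adv. in Appl. Probab.* **41** 311–322.

[2] CUEVAS, A., FRAIMAN, R. and GYÖRFI, L. (2013). Towards a universally consistent estimator of the Minkowski content. *ESAIM Probab. Stat.* **17** 359–369.

[3] CUEVAS, A., FRAIMAN, R. and RODRÍGUEZ-CASAL, A. (2007). A nonparametric approach to the estimation of lengths and surface areas. *Ann. Statist.* **35** 1031–1051.

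[4] CUEVAS, A. and RODRÍGUEZ-CASAL, A. (2004). On boundary estimation. *Adv. in Appl. Probab.* **36** 340–354.

[5] GARCÍA TRILLOS, N., SLEPČEV, D. and VON BRECHT, J. (2016). Estimating perimeter using graph cuts. arXiv:1602.04102.

[6] HALL, P. (1988). *Introduction to the Theory of Coverage Processes.* Wiley, New York.

[7] JIMÉNEZ, R. and YUKICH, J. E. (2011). Nonparametric estimation of surface integrals. *Ann. Statist.* **39** 232–260.

[8] KNESER, M. (1951). Über den Rand von Parallelkörpern. *Math. Nachr.* **5** 241–251.

[9] PATEIRO-LÓPEZ, B. and RODRÍGUEZ-CASAL, A. (2008). Length and surface area estimation under smoothness restrictions. *Adv. in Appl. Probab.* **40** 348–358.

[10] RATAJ, J. and WINTER, S. (2009). On volume and surface area of parallel sets. arXiv:0905.3279.

[11] ROBBINS, H. E. (1944). On the measure of a random set. *Ann. Math. Statist.* **15** 70–74.
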